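\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\adim}{dim_A}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\mdim}{dim_*}
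\DeclareMathOperator{\lbdim}{\underline{\dim}_B}
\DeclareMathOperator{\ubdim}{\overline{\dim}_B}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title[Products of regular sets of rotations]{On the product sets generated by Ahlfors-regular sets of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal exponent in the product theorem for Ahlfors-regular subsets of $\SO(3)$. If $A$ is Ahlfors $s$-regular and does not lie in a coset of a proper closed subgroup, then the lower Minkowski and packing dimensions of $AAA$ are at least $\min\{2s,3\}$. This is sharp for every $s$. The factor $2$ persists for all Borel sets of Assouad dimension at most $3/2$. We also obtain sharp bounds for longer products of odd length when $A$ is not concentrated on algebraic surfaces, and show that in all cases $O(1/s)$ factors give a set of full dimension. The proofs combine multiscale linearization with a description of the linear projections of scale-stationary random measures.
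\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The growth exponent in the product theorem}

For a subset $A$ of a group, write
\[
A^k=\{a_1a_2\cdots a_k: a_i\in A\}.
\]
How much larger than $A$ must $A^k$ be? When size is measured by dimension, there is no growth in abelian groups: Erd\H{o}s and Volkmann \cite{EV} found Borel subgroups of $\R$ of every dimension between $0$ and $1$. In $\SO(3)$, a circle subgroup with one point added shows that two factors need not produce growth either.

Three factors do. Following Helfgott's work on $\mathrm{SL}_2(\mathbb{F}_p)$ \cite{Helfgott}, Bourgain and Gamburd \cite{BG} proved a discretized product theorem in $\mathrm{SU}(2)$, which is the main step in their spectral gap theorem. De Saxc\'e \cite{dS15} extended it to all simple Lie groups. Its consequences for Hausdorff dimension were obtained by Lindenstrauss and de Saxc\'e \cite{LdS} in $\mathrm{SU}(2)$, and by de Saxc\'e \cite{dS17} in general. Barring the obstruction coming from closed subgroups, a Borel set of intermediate dimension satisfies
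\[
\hdim(A^3)\ge \hdim(A)+\e ,
\]
where $\e>0$ depends on the group and on $\hdim(A)$. The gain comes from Bourgain's discretized sum-product theorem \cite{Bourgain03}. It is small and not explicit, and the true rate of growth is unknown.

In free groups the corresponding problem has been solved. Razborov \cite{Razborov} proved that $|A^3|\ge |A|^{2-o(1)}$ for finite sets containing two non-commuting elements, and Safin \cite{Safin} obtained the optimal bound $|A^{2j-1}|\ge c_j|A|^j$. We show that the same exponents hold for Ahlfors-regular sets of rotations, until the whole group is filled.

Our estimates concern lower Minkowski dimension $\lbdim$ and packing dimension $\pdim$. To state both at once, we set
\[
\mdim(E)=\min\{\lbdim(E),\pdim(E)\}.
\]
Assouad dimension is denoted by $\adim$. Call $A\subset\SO(3)$ \emph{non-degenerate} if no coset of a proper closed subgroup contains it.

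\subsubsection{Triple products}

\begin{theorem}\label{thm:regular}
Let $A\subset \SO(3)$ be a non-degenerate Ahlfors $s$-regular set, with $s>0$. Then
\[
\mdim(A^3)\ge \min\{2s,3\}.
\]
\end{theorem}

The right-hand side cannot be increased for any $s$; see Proposition \ref{prop:sharp}. In particular, $3/2$ is the exact threshold for triple products of regular sets to have full dimension. Theorem \ref{thm:regular} is the case $\hdim(A)=\adim(A)$ of an estimate for general sets.

\begin{theorem}\label{thm:general}
Let $A\subset\SO(3)$ be a non-degenerate Borel set with $\hdim(A)>0$. Then
\[
\mdim(A^3)\ge \min\Big\{2,\frac{3}{\adim(A)}\Big\}\hdim(A).
\]
\end{theorem}

Thus the optimal factor $2$ holds whenever $\adim(A)\le 3/2$, and there is explicit growth whenever $\adim(A)<3$. We do not settle the problem for arbitrary Borel sets, and we do not obtain these bounds for the Hausdorff dimension of $A^3$.

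\subsubsection{Longer products}

\begin{theorem}\label{thm:long}
Let $A\subset\SO(3)$ be a non-degenerate Ahlfors $s$-regular set, with $s>0$, and let $j\ge2$.
\begin{enumerate}[\rm(a)]
\item If $\mathcal{H}^s(A\cap Z)=0$ for every proper real algebraic subset $Z\subset\SO(3)$, then
\[
\mdim(A^{2j-1})\ge\min\{js,3\}.
\]
\item In all cases, $\mdim(A^{7j-6})\ge \min\{js,3\}$. In particular, $\mdim(A^k)=3$ for all $k\ge 1+21/s$.
\end{enumerate}
\end{theorem}

Part (a) is sharp for all $j$ and $s$. Since $\ubdim(A^k)\le ks$, the number of factors in (b) is optimal up to an absolute constant. A version of (a) for other Lie groups is given in \S\ref{subsec:other}.

\subsection{Methods and linear projections}

\subsubsection{From linear projections to product sets}

We treat the middle factor as a parameter, and estimate the entropy of the image of a product measure under $(x,y)\mapsto xgy$ for a typical $g\in A$. On a small cube this map is close to linear, and in suitable coordinates its derivative is
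\begin{equation}\label{eq:intro}
(w,w')\mapsto w+gw',\qquad w,w'\in\R^3 .
\end{equation}
Hence the entropy of the image is bounded below by an average of entropies of linear images of magnified pieces of the measure. This is the method of local entropy averages of Hochman and Shmerkin \cite{HS}, in the form used for distance sets in \cite{Orponen17,SW}. In the limit, the magnified pieces are described by Furstenberg's CP-distributions \cite{Furstenberg}.

The parameter $g$ ranges over a set of small dimension, so the classical projection theorems are not enough. In the plane, Orponen \cite{Orponen24} discovered that Ahlfors-regular sets have far fewer exceptional projections than general sets. Wu \cite{Wu} then proved that an ergodic CP-distribution on $\R^2$ has only countably many exceptional directions. These are the earlier results closest to ours.

\subsubsection{Some ingredients in the proofs}

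We need a version of Wu's theorem in higher dimensions, where the exceptional set is usually uncountable. What remains countable is the family of subspaces that can cause a drop in dimension (Theorem \ref{thm:linear}). We call these subspaces rigid; they are analogous to the cyclic flats of a matroid. We show that each of them is a strict local minimum of the dimension function on the Grassmannian. As in Wu's work, the gain comes from Hochman's inverse theorem for entropy \cite{Hochman}.

It then remains to understand how \eqref{eq:intro} acts on a single fixed subspace, for almost every $g\in A$. Two difficulties appear. First, there are $3$-dimensional subspaces of $\R^6$ on which \eqref{eq:intro} is singular for \emph{every} rotation. These turn out to be harmless, because the two outer factors are independent. Second, the bad parameters can form a surface, and $A$ may lie inside it. In that case the outer factors lie in the same surface. We use the fact that $\SO(3)$ has no two-dimensional subgroups to show that their tangent planes are in general position.

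\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the facts about entropy that we use. The linear projection theorem is proved in Section \ref{sec:linear} and transferred to smooth maps in Section \ref{sec:nonlinear}. The geometry of $\SO(3)$ enters only in Section \ref{sec:products}, where the main results are deduced. Section \ref{sec:remarks} discusses sharpness and other groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\cP(X)$ for the Borel probability measures on $X$, with the weak topology, and $P_V$ for the orthogonal projection onto a subspace $V$. All logarithms are in base $2$.

A compact set is \emph{Ahlfors $s$-regular} if it is the support of a measure $\mu$ with $C^{-1}r^s\le\mu(B(x,r))\le Cr^s$ for all $x\in\supp\mu$ and $0<r\le1$. Such a measure is comparable to the restriction of $\mathcal{H}^s$. The \emph{Assouad dimension} of $A$ is the infimum of the $t$ such that every set $A\cap B(x,R)$ can be covered by $O((R/r)^t)$ balls of radius $r$, for all $r<R$. An $s$-regular set has Hausdorff and Assouad dimension $s$. A measure is \emph{$s$-Frostman} if balls of radius $r$ have mass $O(r^s)$.

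\subsection{Entropy}

For $x\in\R^k$, let $[x]_n$ be the half-open dyadic cube of side $2^{-n}$ containing $x$. If $X$ is a bounded random vector with law $\theta$, then $H_n(\theta)=H([X]_n)$ is the Shannon entropy of $[X]_n$. We use the chain rule, monotonicity under conditioning, and the following standard facts without comment.
\begin{itemize}
\item If $|X-X'|=O(2^{-n})$, then $H([X]_n\mid [X']_n)=O(1)$. A translation, or a fixed injective linear map, changes $H_n$ by $O(1)$.
\item $H_n$ is concave. In particular, $H_n(\theta*\tau)\ge H_n(\theta)-O(1)$.
\end{itemize}
Telescoping gives, for all $m,n\ge1$,
\begin{equation}\label{eq:telescope}
H_n(\theta)=\frac1m\sum_{i<n}H([X]_{i+m}\mid [X]_i)+O(m).
\end{equation}
The \emph{level $i$ component} of $\theta$ is the conditional law of $X$ given $[X]_i$, rescaled from $[X]_i$ to the unit cube. It is a random measure, and the $i$th summand in \eqref{eq:telescope} is the expectation of its entropy $H_m$.

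\subsection{Entropy of smooth images}

To avoid problems at the boundaries of cubes, we magnify measures in the symbolic space $\Omega=(\{0,1\}^D)^{\N}$. Let $z(\omega)=\sum_{i\ge1}2^{-i}\omega_i\in[0,1]^D$, and let $\omega|i$ be the word formed by the first $i$ digits of $\omega$. For $\eta\in\cP(\Omega)$ and a word $v$ with $\eta[v]>0$, let $\eta^v\in\cP(\Omega)$ be the conditional law of the digits that follow $v$. If $\Phi$ is defined on $[0,1]^D$, then $\Phi\eta$ denotes the law of $\Phi(z(\omega))$ under $\eta$.

The next inequality goes back to \cite{HS}. We include its short proof.

\begin{lemma}\label{lem:linearize}
Let $\Phi$ be a $C^2$ map from a neighborhood of $[0,1]^D$ to a Euclidean space. For all $\eta\in\cP(\Omega)$ and $m,n\ge 1$,
\[
\frac{H_n(\Phi\eta)}{n}\ge \frac1n\sum_{i<n}\int \frac{H_m\big((D_{z(\omega)}\Phi)\,\eta^{\omega|i}\big)}{m}\,d\eta(\omega)-O\Big(\frac1m+\frac mn\Big).
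\]
The implicit constant depends only on the dimensions and on $\|\Phi\|_{C^2}$.
\end{lemma}

\begin{proof}
Let $X=\Phi(z(\omega))$. The word $\omega|i$ determines $X$ up to $O(2^{-i})$, so
\[
H([X]_{i+m}\mid[X]_i)\ge H([X]_{i+m}\mid \omega|i)-O(1).
\]
If $i\ge m$, then on a cube of side $2^{-i}$ the map $\Phi$ is within $O(2^{-i-m})$ of its affine approximation at any point of the cube. Hence the right-hand side equals $\int H_m((D_{z(\omega)}\Phi)\eta^{\omega|i})\,d\eta$ up to $O(1)$. Now apply \eqref{eq:telescope}.
\end{proof}

\subsection{The inverse theorem}

Let $V\subset\R^k$ be a subspace. A measure $\theta\in\cP(\R^k)$ is \emph{$(V,\e,m)$-saturated} if
\[
H_m(\theta)\ge H_m(P_{V^\perp}\theta)+(\dim V-\e)m.
\]
It is \emph{$(V,\e)$-concentrated} if the $\e$-neighborhood of some translate of $V$ has mass at least $1-\e$.

\begin{theorem}[{Hochman \cite[Theorem 2.8]{Hochman}}]\label{thm:Hochman}
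Given $k,m\in\N$ and $R,\e>0$, there is $\delta>0$ such that the following holds for all large $w$. Let $\theta,\tau\in\cP([-R,R]^k)$ satisfy $H_w(\theta*\tau)<H_w(\theta)+\delta w$. Then there are subspaces $V_0,\dots,V_w$ such that, for $l$ uniform in $\{0,\dots,w\}$:
\begin{itemize}
\item the level $l$ component of $\theta$ is $(V_l,\e,m)$-saturated with probability $>1-\e$;
\item the level $l$ component of $\tau$ is $(V_l,\e)$-concentrated with probability $>1-\e$.
\end{itemize}
\end{theorem}

Call a measure \emph{$(c,m)$-saturated} if it is $(V,c,m)$-saturated for some $V\neq\{0\}$.

\begin{corollary}\label{cor:growth}
Given $k$, $R\ge1$ and $c>0$, there is $\e_0>0$ with the following property. For every $m$ there is $\delta>0$ such that, for all large $w$, the inequality
\[
H_w(\theta*\tau)\ge H_w(\theta)+\delta w
\]
holds for all $\theta,\tau\in\cP([-R,R]^k)$ that satisfy:
\begin{enumerate}[\rm(i)]
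\item for $l$ uniform in $\{0,\dots,w\}$, the level $l$ component of $\theta$ is $(c,m)$-saturated with probability at most $\e_0$;
\item $H_w(\tau)\ge cw$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:Hochman} with $\e=\e_0\le c$, and suppose that the inequality fails. By (i), we have $V_l\ne\{0\}$ for a proportion at most $2\e_0$ of the levels. Hence a component of $\tau$ is $(\{0\},\e_0)$-concentrated with probability at least $1-3\e_0$. For $q=\lfloor\log(1/\e_0)\rfloor$, such a component has $H_q=O(1+\e_0q)$. By \eqref{eq:telescope},
\[
H_w(\tau)/w=O(\e_0+1/q+q/w).
\]
This contradicts (ii) if $\e_0$ is small and $w$ is large.
\end{proof}

\section{Linear projections of stationary random measures}\label{sec:linear}

\subsection{The dimension function}

The Markov operator
\[
Mf(\eta)=\sum_{d\in\{0,1\}^D}\eta[d]\,f(\eta^d)
\]
preserves the continuous functions on the compact space $\cP(\Omega)$. Its iterates are $M^if(\eta)=\int f(\eta^{\omega|i})\,d\eta(\omega)$. A \emph{CP-distribution} is a probability measure $Q$ on $\cP(\Omega)$ which is stationary for $M$. Every CP-distribution is an average of ergodic ones. If $Q$ is ergodic and $f$ is bounded and measurable, then $\frac1n\sum_{i<n}M^if\to\int f\,dQ$ in $L^1(Q)$.

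For a linear map $\pi$ on $\R^D$, put $h_n(\pi)=\int H_n(\pi\eta)\,dQ(\eta)$. Lemma \ref{lem:linearize} gives $h_n(\pi)/n\ge h_m(\pi)/m-O(1/m+m/n)$, so $h_n(\pi)/n$ converges. The limit depends only on $K=\ker\pi$, and we denote it by
\[
\rho(K)=\rho_Q(K)=\lim_{n\to\infty}\frac{h_n(\pi)}{n}.
\]
By bounded convergence, $\rho_Q(K)$ is the average of the same quantity over the ergodic components of $Q$. The corresponding inequalities for entropy give
\begin{gather}
\rho(K')\le\rho(K)\le \rho(K')+\dim(K'/K)\qquad\text{if }K\subset K',\label{eq:monotone}\\
\rho(K\cap K')+\rho(K+K')\le\rho(K)+\rho(K').\label{eq:submodular}
\end{gather}
Also $H([z(\omega)]_n)=H(\omega|n)+O(1)$, so stationarity gives
\begin{equation}\label{eq:total}
\rho(\{0\})=\int H_\eta(\omega_1)\,dQ(\eta).
\end{equation}

For the rest of this section, $Q$ is ergodic.

\begin{lemma}\label{lem:uniform}
Let $\Pi$ be a compact set of linear maps such that $\rho(\ker\pi)>b$ for all $\pi\in\Pi$. Then there is $b'>b$ such that
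\[
\lim_{m\to\infty}Q\{\eta: H_m(\pi\eta)\ge b'm\text{ for all }\pi\in\Pi\}=1 .
\]
\end{lemma}

\begin{proof}
Fix $\pi_0\in\Pi$ and $b_0\in(b,\rho(\ker\pi_0))$. For a large $m_0$, let $f(\eta)=H_{m_0}(\pi_0\eta)/m_0$. By Lemma \ref{lem:linearize}, all $\pi$ with $\|\pi-\pi_0\|<2^{-m_0}$ satisfy
\[
\frac{H_m(\pi\eta)}{m}\ge\frac1m\sum_{i<m}M^if(\eta)-O\Big(\frac1{m_0}+\frac{m_0}{m}\Big).
\]
The right-hand side does not depend on $\pi$. If $m_0$ is large enough, the ergodic theorem shows that it exceeds $b_0$ with probability tending to $1$. Finitely many of these neighborhoods cover $\Pi$.
\end{proof}

\subsection{Statement of the projection theorem}

\begin{definition}\label{def:rigid}
A subspace $K\subset\R^D$ is \emph{rigid} if
\begin{enumerate}[(R1)]
\item $\rho(K')>\rho(K)$ for all $K'\subsetneq K$;
\item $\rho(K')+\dim(K'/K)>\rho(K)$ for all $K'\supsetneq K$.
\end{enumerate}
\end{definition}

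For $D=2$, the rigid lines are the kernels of the exceptional projections. In that case the next statement is Wu's theorem \cite{Wu}.

\begin{theorem}\label{thm:linear}
An ergodic CP-distribution has at most countably many rigid subspaces. For every linear map $L$ on $\R^D$, there is a rigid subspace $K$ such that
\begin{equation}\label{eq:formula}
\rho(\ker L)=\rho(K)+\dim L(K).
\end{equation}
\end{theorem}

The main step is the following.

\begin{prop}\label{prop:minimum}
Let $K$ be rigid. Then $\rho(K')>\rho(K)$ for all subspaces $K'\ne K$ of the same dimension that are close enough to $K$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:linear}, assuming Proposition \ref{prop:minimum}]
Any real function on a second countable space has at most countably many strict local minima. Indeed, each of them is the unique minimizer on some basic open set. This proves the first claim.

For the second, let $V=\ker L$ and $\varphi(K)=\rho(K)+\dim L(K)$. By \eqref{eq:monotone},
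\[
\varphi(K)\ge\rho(K+V)+\dim((K+V)/V)\ge\rho(V)=\varphi(V)
\]
for every $K$. Let $K_1\supset V$ be maximal with $\varphi(K_1)=\rho(V)$, and let $K\subset K_1$ be minimal with $\rho(K)=\rho(K_1)$. Then $\varphi(K)\le\varphi(K_1)$, so \eqref{eq:formula} holds. Minimality gives (R1).

Suppose that (R2) fails for some $K'$, so that $\rho(K')+\dim(K'/K)=\rho(K)$. By \eqref{eq:monotone}, the same equality holds for every subspace between $K$ and $K'$. Since $\rho(K'\cap K_1)\ge\rho(K_1)=\rho(K)$, this forces $K'\cap K_1=K$. Now \eqref{eq:submodular} gives
\[
\rho(K'+K_1)\le\rho(K')=\rho(K_1)-\dim((K'+K_1)/K_1).
\]
Thus $\varphi(K'+K_1)\le\varphi(K_1)$, contrary to the maximality of $K_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:minimum}}

\subsubsection{Setup}

We may assume that $0<\dim K<D$. Identify $K^\perp$ with $\R^k$, and write $P=P_{K^\perp}$ and $\sigma=\rho(K)$. Every $K'\neq K$ of the same dimension that is close to $K$ has the form
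\[
K'=\ker(P+2^{-N}T).
\]
Here $N$ is a large integer, and $T:\R^D\to\R^k$ vanishes on $K^\perp$ and has norm in $[1/2,1]$. All implicit constants below depend only on $D$.

The kernel of $(P,T)$ is a proper subspace of $K$. For $V\subset\R^k$, the kernel of $P_{V^\perp}P$ is $K+V$. By (R1), (R2) and Lemma \ref{lem:uniform}, there is therefore $c\in(0,1)$ with two properties. First,
\begin{equation}\label{eq:R1}
h_w(P,T)\ge(\sigma+3c)w\qquad\text{for all large $w$, uniformly in $T$}.
\end{equation}
Second, with $Q$-probability tending to $1$ as $m\to\infty$,
\begin{equation}\label{eq:R2}
H_m(P_{V^\perp}P\eta)\ge(\sigma-\dim V+4c)m\qquad\text{for all }V\ne\{0\}.
\end{equation}

Sample $\eta$ from $Q$, then $\omega$ from $\eta$, and independently a uniform point $u\in[0,1]^k$. Set
\[
X=Pz(\omega)+u,\qquad W=2^{-N}Tz(\omega),\qquad \cG_i=\big([X]_i,\ \omega|(i-N)\big)\quad(i\ge N).
\]
\emph{All entropies and conditional laws in this proof are also conditioned on $(\eta,u)$.} For a bounded sequence $(a_i)$, let $\Avg a_i$ be the limit of its Ces\`aro means along a fixed non-principal ultrafilter. This is a positive, shift-invariant linear functional. By stationarity and \eqref{eq:telescope},
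\begin{equation}\label{eq:basic}
H([X]_{i+l}\mid\omega|i)=h_l(P)+O(1),\qquad \Avg H([X]_{i+l}\mid[X]_i)=\sigma l .
\end{equation}

Let $\theta_i$ be the level $i$ component of the law of $X$. Let $\tau_i$ be the conditional law of $2^iW$ given $\cG_i$, translated so that its support lies in $[-R,R]^k$, where $R=R(D)\ge1$. We will show that $X+W$ looks locally like $\theta_i*\tau_i$, and that Corollary \ref{cor:growth} often applies to this convolution.

\subsubsection{The measures $\theta_i$ are rarely saturated}

We claim that
\begin{equation}\label{eq:unsaturated}
\lim_{m\to\infty}\Avg\PP\big(\theta_i\text{ is $(c,m)$-saturated}\big)=0 .
\end{equation}

Fix $\e$ small compared to $c$, and then a large integer $l$. Let $E_i$ be the event that both of the following hold:
\begin{itemize}
\item $X$ maps the cylinder of $\omega|(i+l)$ into a single dyadic cube of side $2^{-i}$;
\item $\eta'=\eta^{\omega|(i+l)}$ satisfies \eqref{eq:R2} with $m-l$ in place of $m$, and also $H_{m-l}(P\eta')\ge(\sigma-\e)(m-l)$.
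\end{itemize}
Because of the random shift $u$, the first condition fails with probability $O(2^{-l})$. The law of $\eta'$ is $Q$, so by Lemma \ref{lem:uniform} the second fails with probability $o(1)$ as $m\to\infty$. Thus $\PP(E_i)\ge1-\e^2$ for all $i$, once $l$ and then $m$ are large.

By Markov's inequality, with probability at least $1-\e$ the conditional probability of $E_i$ given $[X]_i$ is at least $1-\e$. In this case $\theta_i$ is a mixture of measures in which weight at least $1-\e$ is carried by translates of measures $P\eta'$ as above, contracted by $2^{-l}$. For large $m$, concavity then gives
\begin{equation}\label{eq:component}
H_m(\theta_i)\ge(\sigma-O(\e))m,\qquad H_m(P_{V^\perp}\theta_i)\ge(\sigma-\dim V+3c)m\quad(V\neq\{0\}).
\end{equation}

By \eqref{eq:basic}, $\Avg\E H_m(\theta_i)=\sigma m$. Together with the first inequality in \eqref{eq:component}, this shows that
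\[
\Avg\PP\big(H_m(\theta_i)\ge(\sigma+2c)m\big)=O(\e/c).
\]
On the other hand, a $(c,m)$-saturated measure that satisfies the second inequality in \eqref{eq:component} has $H_m\ge(\sigma+2c)m$. This proves \eqref{eq:unsaturated}.

\subsubsection{The measures $\tau_i$ often have large entropy}

Let $N> w$ and $p=i-N$, and write $Y=Tz(\omega)$. Up to $O(1)$, the quantity $\E H_w(\tau_i)$ equals
\[
H([Y]_{p+w}\mid\cG_i)=H([Y]_{p+w},[X]_i\mid\omega|p)-H([X]_i\mid\omega|p).
\]
The word $\omega|(p+w)$ determines $[X]_{p+w}$ and $[Y]_{p+w}$ up to $O(1)$ choices. By the chain rule, the first term on the right is therefore at least
\[
H([Y]_{p+w},[X]_{p+w}\mid\omega|p)+H([X]_i\mid\omega|(p+w))-O(1),
\]
which is $h_w(P,T)+h_{N-w}(P)$ up to $O(1)$. The second term is at most
\[
H([X]_{i-w}\mid\omega|p)+H([X]_i\mid[X]_{i-w})=h_{N-w}(P)+H([X]_i\mid[X]_{i-w})+O(1).
\]
Subtracting, and using \eqref{eq:R1} and \eqref{eq:basic}, we get $\Avg\E H_w(\tau_i)\ge 3cw-O(1)$. We always have $H_w(\tau_i)\le kw+O(1)$. Hence, for all large $w$ and all $N>w$,
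\begin{equation}\label{eq:fiber}
\Avg\PP\big(H_w(\tau_i)\ge cw\big)\ge c/k .
\end{equation}

\subsubsection{Asymptotic independence}

Put $l=N-w$, and let
\[
U_i=[X]_{i+w},\qquad B_i=\omega|(i-l).
\]
We claim that, for fixed $w$, the conditional mutual information satisfies
\begin{equation}\label{eq:independence}
\lim_{N\to\infty}\Avg I(U_i;B_i\mid[X]_i)=0 .
\end{equation}

Let $a_i=H([X]_{i+1}\mid[X]_i,B_i)$. For $0\le q<l$, the word $\omega|i$ extends $B_{i+q}$. The chain rule and \eqref{eq:basic} give
\[
h_l(P)-O(1)\le H([X]_{i+l}\mid[X]_i,\omega|i)\le\sum_{q<l}a_{i+q}.
\]
Thus $\Avg a_i\ge (h_l(P)-O(1))/l$, which tends to $\sigma$. Since $B_{i+q}$ extends $B_i$, we also have
\[
H(U_i\mid[X]_i,B_i)\ge\sum_{q<w}a_{i+q}.
\]
Comparing with $\Avg H(U_i\mid[X]_i)=\sigma w$ proves \eqref{eq:independence}.

Let $\wt U_i$ have the same conditional law as $U_i$ given $[X]_i$, and be conditionally independent of $B_i$ given $[X]_i$. By \eqref{eq:independence} and Pinsker's inequality, we can couple the two so that $\Avg\PP(U_i\ne\wt U_i)\to0$ as $N\to\infty$.

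The pair $(U_i,B_i)$ determines both $X$ and $W$ up to $O(2^{-i-w})$. Choose a value for each, depending only on $U_i$ and only on $B_i$ respectively. Let $\xi(U_i,B_i)$ be the dyadic cube of side $2^{-i-w}$ that contains their sum. Then
\begin{align*}
H(\xi(U_i,B_i)\mid\cG_i)&=H([X+W]_{i+w}\mid\cG_i)+O(1),\\
H(\xi(\wt U_i,B_i)\mid\cG_i)&=\E H_w(\theta_i*\tau_i)+O(1).
\end{align*}
For the second line, note that $\omega|(i-N)$ is a prefix of $B_i$. So, given $\cG_i$, the variables $\wt U_i$ and $B_i$ are independent, and the law of $\wt U_i$ is the one prescribed by $\theta_i$.

Given $\cG_i$, the function $\xi$ takes $O(2^{kw})$ values. By Fano's inequality, the two left-hand sides differ by at most $1+O(w)\PP(U_i\neq\wt U_i)$. We conclude that, for $N\ge N_0(w)$,
\begin{equation}\label{eq:convolution}
\Avg H([X+W]_{i+w}\mid\cG_i)\ge\Avg\E H_w(\theta_i*\tau_i)-O(1).
\end{equation}

\subsubsection{Conclusion of the proof}

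Let $\e_0$ be given by Corollary \ref{cor:growth}. By \eqref{eq:unsaturated}, we can fix $m$ so that
\[
\Avg\PP(\theta_i\text{ is $(c,m)$-saturated})\le \e_0c/(2k).
\]
This determines $\delta$. The level $q$ component of $\theta_i$ is $\theta_{i+q}$. So, by Markov's inequality, for every $w$ the average probability that $\theta_i$ violates condition (i) of the corollary is at most $c/(2k)$. By \eqref{eq:fiber}, for large $w$ the corollary applies to $(\theta_i,\tau_i)$ with average probability at least $c/(2k)$. In the remaining cases we use $H_w(\theta_i*\tau_i)\ge H_w(\theta_i)-O(1)$. This gives
\[
\Avg\E H_w(\theta_i*\tau_i)\ge\Big(\sigma+\frac{c\delta}{2k}\Big)w-O(1).
\]

Finally, $\cG_i$ determines $X+W$ up to $O(2^{-i})$. By \eqref{eq:telescope} and \eqref{eq:convolution}, for $N\ge N_0(w)$,
\[
\rho(K')=\frac1w\Avg H([X+W]_{i+w}\mid[X+W]_i)\ge\sigma+\frac{c\delta}{2k}-O\Big(\frac1w\Big).
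\]
Fixing $w$ large enough, we obtain $\rho(K')>\sigma$ for all $N\ge N_0(w)$ and all $T$. \qed

\section{An abstract nonlinear projection theorem}\label{sec:nonlinear}

\subsection{Setup and statement}

Let $D=jd$, and write vectors in $\R^D$ as $w=(w_1,\dots,w_j)$ with $w_i\in\R^d$. Call a subspace $K$ \emph{paired} if there are $p\ne q$ such that both $w\mapsto w_p$ and $w\mapsto w_q$ are injective on $K$.

Let $0<s\le t$. Let $\lambda_1,\dots,\lambda_j$ be $s$-Frostman probability measures with compact supports in $(0,1)^d$. Assume that each $\supp\lambda_i$ has Assouad dimension at most $t$ and lies in a smooth embedded submanifold $S_i$, which may be open. Put
\[
\lambda=\lambda_1\times\dots\times\lambda_j,\qquad S=S_1\times\dots\times S_j.
\]
Let $\nu$ be a probability measure on a compact metric space. For each $g$ in this space, let $\Phi_g$ be a map from a neighborhood of $[0,1]^D$ to a Euclidean space, and assume that $g\mapsto\Phi_g$ is continuous in the $C^2$ norm.

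\begin{theorem}\label{thm:abstract}
Let $r\ge1$. Suppose that the following holds for $\lambda$-almost every $z$: for each subspace $K\subset T_zS$, and for $\nu$-almost every $g$, either
\begin{enumerate}[\rm(a)]
\item $\dim D_z\Phi_g(K)\ge\min\{\dim K,r\}$, or
\item $K$ is paired and $\dim D_z\Phi_g(K)\ge r/2$.
\end{enumerate}
Then the set $E=\{\Phi_g(z):z\in\supp\lambda,\ g\in\supp\nu\}$ satisfies
\[
\mdim(E)\ge\min\{j,r/t\}\,s .
\]
\end{theorem}

Note that the null set of parameters may depend on $K$. The countability in Theorem \ref{thm:linear} is what makes this weak hypothesis sufficient.

\subsection{Proof of Theorem \ref{thm:abstract}}

\subsubsection{Passing to a limit}

Identify $\lambda$ with a measure on $\Omega$ by means of the half-open dyadic cubes. The entropy $H_n(\Phi_g\lambda)$ is at most the logarithm of the number of dyadic cubes of side $2^{-n}$ that meet $E$. Hence
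\[
\lbdim(E)\ge\beta:=\liminf_{n\to\infty}\frac1n\int H_n(\Phi_g\lambda)\,d\nu(g).
\]
Choose a sequence of $n$ that realizes the lower limit, and along which the measures
\[
\Lambda_n=\frac1n\sum_{i<n}\int\delta_{(z(\omega),\lambda^{\omega|i})}\,d\lambda(\omega)
\]
converge on $\supp\lambda\times\cP(\Omega)$. The limit has first marginal $\lambda$, so it can be written as $\Lambda=\int\delta_z\times Q_z\,d\lambda(z)$.

Let $\phi$ and $f$ be continuous functions on the two factors. The oscillation of $\phi$ on cubes of side $2^{-i}$ tends to $0$, so as $i\to\infty$
\[
\int\phi(z(\omega))f(\lambda^{\omega|(i+1)})\,d\lambda=\int\phi(z(\omega))Mf(\lambda^{\omega|i})\,d\lambda+o(1).
\]
Therefore $\int\phi\,(Mf-f)\,d\Lambda=0$. By separability, $Q_z$ is a CP-distribution for almost every $z$.

Averaging $H_m$ over translations of the dyadic grid changes it by $O(1)$ and makes it weakly continuous. So we may pass to the limit in Lemma \ref{lem:linearize} with $m$ fixed, and then let $m\to\infty$ by bounded convergence. This gives
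\begin{equation}\label{eq:beta}
\beta\ge\iint\rho_{Q_z}(\ker D_z\Phi_g)\,d\nu(g)\,d\lambda(z).
\end{equation}
The function $\eta\mapsto H_\eta(\omega_1)$ is continuous. Its integral against $\Lambda_n$ is $H_n(\lambda)/n$, which is at least $js-O(1/n)$ by the Frostman condition. By \eqref{eq:total},
\begin{equation}\label{eq:mean}
\int\rho_{Q_z}(\{0\})\,d\lambda(z)\ge js .
\end{equation}

Moreover, $\Lambda$-almost every pair $(z,\eta)$ has the following properties.
\begin{enumerate}[(i)]
\item $\eta$ is a product of $j$ measures, one for each block of coordinates.
\item For each $t'>t$ and each $m$, at most $O_{t'}(2^{jt'm})$ words of length $m$ have positive $\eta$-mass.
\item The image of $\eta$ in $\R^D$ is supported on a translate of $T_zS$.
\end{enumerate}
Indeed, (i) and (ii) are closed conditions that hold for every $\lambda^{\omega|i}$. For (iii), consider the continuous function
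\[
(z,\eta)\mapsto\iint\big|P_{(T_zS)^\perp}(z(\omega')-z(\omega''))\big|\,d\eta(\omega')\,d\eta(\omega'').
\]
Its value at $(z(\omega),\lambda^{\omega|i})$ is $O(2^{-i})$, so its integral against $\Lambda$ is zero.

\subsubsection{The estimate for an ergodic component}

Fix a typical $z$ and a typical ergodic component of $Q_z$. Let $\rho$ be its dimension function, and put $\alpha=\rho(\{0\})$. By (ii), $\alpha\le jt$. By (iii), $\rho(K)=\rho(K\cap T_zS)$ for every $K$, so (R1) forces every rigid subspace to lie in $T_zS$.

There are only countably many rigid subspaces. Thus, for $\nu$-almost every $g$, each of them satisfies (a) or (b). Fix such a $g$, and let $L=D_z\Phi_g$. We claim that
\begin{equation}\label{eq:full}
\rho(\ker L)\ge\min\{\alpha,r\}.
\end{equation}

Let $K$ be the rigid subspace from \eqref{eq:formula}. If (a) holds, then \eqref{eq:full} follows from $\rho(K)\ge\max\{0,\alpha-\dim K\}$.

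If (b) holds, let $p,q$ be as in the definition of a paired subspace, and let $\pi=P_{K^\perp}$. Then $\pi$ is injective on $\{w_p=0\}$. Conditioning on the $p$th block and using (i), we see that $H_n(\pi\eta)$ is at least the joint entropy of all the other blocks, up to $O(1)$. The same is true with $q$ in place of $p$. Adding the two inequalities gives $2\rho(K)\ge\alpha$. Hence $\rho(\ker L)\ge(\alpha+r)/2$, and \eqref{eq:full} follows.

\subsubsection{Conclusion of the proof}

Since $0\le\alpha\le jt$, we have $\min\{\alpha,r\}\ge\alpha\min\{1,r/(jt)\}$. Integrate \eqref{eq:full} over $g$, over the ergodic components, and over $z$. By \eqref{eq:beta} and \eqref{eq:mean},
\[
\lbdim(E)\ge\min\{j,r/t\}\,s.
\]

Now cover $E$ by countably many closed sets $E_l$, and apply Baire's theorem in $\supp\lambda\times\supp\nu$. Some $E_l$ contains the image of a product of non-empty relatively open subsets of $\supp\lambda_1,\dots,\supp\lambda_j,\supp\nu$. The hypotheses of the theorem hold for the normalized restrictions of the measures to these subsets. So $\lbdim(E_l)$ satisfies the same bound, and hence so does $\pdim(E)$. \qed

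\section{Product sets in the rotation group}\label{sec:products}

\subsection{The derivative of the product map}

Let $G=\SO(3)\subset\R^9$. For $w\in\R^3$, let $\wh w$ be the matrix of $v\mapsto w\times v$, so that $g\wh wg^{-1}=\wh{gw}$. We identify $T_xG$ with $\R^3$ by $x\wh w\leftrightarrow w$. For $g=(g_1,\dots,g_{j-1})\in G^{j-1}$, let
\[
\Phi_g(x_1,\dots,x_j)=x_1g_1x_2g_2\cdots g_{j-1}x_j .
\]
Replacing $x_i$ by $x_i\exp(\wh{w_i})$ multiplies the product on the left by $\exp(\wh{h_iw_i})$, where $h_i=x_1g_1\cdots g_{i-1}x_i$. So, up to an injective linear map on the target, the derivative of $\Phi_g$ is
\begin{equation}\label{eq:derivative}
L_h(w)=h_1w_1+\dots+h_jw_j .
\end{equation}

We apply Theorem \ref{thm:abstract} with $d=r=3$, after restricting the measure for each $x_i$ to a compact subset of a coordinate chart. A change of chart acts separately on each block, so it does not affect the hypotheses of that theorem.

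We use basic facts about the dimension and stratification of semialgebraic sets; see \cite{BCR}. We also use the following observation. Let $\Sigma$ be a connected analytic semialgebraic submanifold, and let $\mu\in\cP(\Sigma)$ vanish on semialgebraic sets of smaller dimension. Then
\begin{equation}\label{eq:null}
\mu^{\otimes l}\{f=0\}=0\quad\text{for every polynomial $f$ that is not identically zero on $\Sigma^{\times l}$.}
\end{equation}
For $l=1$, the zero set has empty interior in $\Sigma$ by analyticity, so it has smaller dimension. The general case follows by induction and Fubini's theorem.

\subsection{Generic parameters}

Call $\nu\in\cP(G)$ \emph{generic} if it vanishes on all proper algebraic subsets of $G$. Equivalently, it vanishes on all semialgebraic sets of dimension at most $2$.

\begin{lemma}\label{lem:rank}
Let $K\subset(\R^3)^j$ be a subspace. Then there is $h\in G^j$ such that either $\dim L_h(K)=\min\{\dim K,3\}$, or $K$ is paired and $\dim L_h(K)\ge2$.
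\end{lemma}

\begin{proof}
Consider the algebraic cone
\[
\cB=\bigcup_{p<q}\{w: |w_p|=|w_q|,\text{ and } w_i=0\text{ for all }i\ne p,q\}.
\]
For $w\neq0$, let $Z_w=\{h\in G^j:L_h(w)=0\}$. If $w\in\cB$, then $Z_w$ has codimension $2$.

If $w\notin\cB$, we claim that $Z_w$ has codimension at least $3$. It is empty unless $w$ has $l\ge3$ non-zero entries. In that case $h\mapsto(h_iw_i)_{w_i\ne0}$ is a submersion onto a product of $l$ spheres. On this product, the sum map to $\R^3$ is a submersion except where all $l$ vectors are parallel. That set has codimension $2(l-1)\ge4$, so the claim follows.

Let $K'$ be a subspace such that either $\dim K'\le2$, or $\dim K'=3$ and $K'\not\subset\cB$. The lines in $K'$ form a set of dimension at most $2$, and those contained in $\cB$ form a set of dimension at most $1$. Hence the semialgebraic set
\[
\{(\R w,h): 0\neq w\in K',\ h\in Z_w\}
\]
has dimension less than $\dim G^j$. It follows that $L_h$ is injective on $K'$ for some $h$.

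If $\dim K\le2$ or $K\not\subset\cB$, we can choose such a $K'\subset K$ of dimension $\min\{\dim K,3\}$. Otherwise $K$, being irreducible, lies in one of the cones that make up $\cB$. Then $K$ is paired, and we take any plane $K'\subset K$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $\mu\in\cP(G)$ be $s$-Frostman with $\adim(\supp\mu)\le t$, where $0<s\le t$. Let $\nu\in\cP(G)$ be generic, and let $j\ge2$. Write $X=\supp\mu$ and $Y=\supp\nu$. Then
\[
\mdim\big((XY)^{j-1}X\big)\ge\min\{j,3/t\}\,s .
\]
\end{prop}

\begin{proof}
Fix $(x_1,\dots,x_j)$ and a subspace $K$. The rank of $L_h$ on $K$ depends only on $(h_1^{-1}h_i)_{i\ge2}$, and this tuple takes every value in $G^{j-1}$ as $g$ varies. Hence the rank given by Lemma \ref{lem:rank} is attained for some $g$. A minor that witnesses it is a polynomial in $g$. By \eqref{eq:null}, this minor is non-zero for $\nu^{\otimes(j-1)}$-almost every $g$. Theorem \ref{thm:abstract} now applies.
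\end{proof}

\subsection{Measures on a surface}

For $j=2$, write the two variables as $x,y$, and put $w=w_1$ and $w'=yw_2$. After multiplication by $x^{-1}$, the derivative \eqref{eq:derivative} becomes
\begin{equation}\label{eq:two}
(w,w')\mapsto w+gw'.
\end{equation}
Let $\Sigma\subset G$ be a smooth surface. In these coordinates, the tangent space of $\Sigma\times\Sigma$ at $(x,y)$ is
\[
n(x)^\perp\oplus n'(y)^\perp.
\]
Here $n(x)$ is a unit vector, defined up to sign, and $n'(y)=y\,n(y)$.

\begin{lemma}\label{lem:Gauss}
Neither $\pm n$ nor $\pm n'$ is constant on a non-empty open subset of $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $n=\pm e_3$ on an open subset, where $e_1,e_2,e_3$ is an orthonormal basis. The left-invariant vector fields given by $e_1$ and $e_2$ are then tangent to that subset, so their bracket is tangent to it as well. But their bracket is the field given by $\pm e_3$, a contradiction. For $n'$, use right-invariant fields.
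\end{proof}

\begin{prop}\label{prop:surface}
Let $\Sigma\subset G$ be a connected analytic semialgebraic surface. Let $\mu$ be an $s$-Frostman probability measure with compact support $X\subset\Sigma$, where $s>0$ and $\adim(X)\le t$. If $\mu$ vanishes on semialgebraic curves, then
\[
\mdim(X^3)\ge\min\{2,3/t\}\,s .
\]
\end{prop}

\begin{proof}
We verify hypothesis (a) of Theorem \ref{thm:abstract}, with $\nu=\mu$. By Lemma \ref{lem:Gauss}, the level sets of $\pm n$ and $\pm n'$ are semialgebraic sets of dimension at most $1$. Thus the laws of $\pm n$ and $\pm n'$ under $\mu$ have no atoms.

Let $\cM$ be the space of $3\times3$ matrices $B$ such that $\tr(B^{\mathsf T}g)=0$ for all $g\in\Sigma$. We claim that for $\mu\times\mu$-almost every $(x,y)$, no non-zero $B\in\cM$ satisfies
\begin{equation}\label{eq:block}
\langle p,Bp'\rangle=0\qquad\text{for all }p\perp n(x)\text{ and }p'\perp n'(y).
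\end{equation}

\smallskip
\noindent\textbf{Case I: $\dim\cM\le1$.} We may assume that $\cM=\R B$ with $B\ne0$. Condition \eqref{eq:block} says that $B(n'(y)^\perp)\subset\R n(x)$. There is at most one plane on which $B$ vanishes. So, for almost every $y$, the condition determines $\pm n(x)$, and hence it fails for almost every $x$.

\smallskip
\noindent\textbf{Case II: $\dim\cM\ge2$.} Identify $G$ with $\R P^3$ by means of quaternions. The entries of a rotation are quadratic forms in the corresponding unit quaternion, and the rotations span the space of all matrices. Hence two non-proportional quadratic forms vanish on $\Sigma$. The common zeros of two coprime forms have dimension at most $1$, so these forms share a linear factor. Their common zero set is then the union of a plane and a line. Thus a non-empty open subset of $\Sigma$ lies in a projective plane.

Every projective plane is a translate of the set of half-turns. That is, it has the form
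\[
\{g_0(2uu^{\mathsf T}-I):|u|=1\}\qquad\text{for some }g_0\in G.
\]
Let $B\in\cM$ and $B_0=g_0^{-1}B$. Then $2\langle u,B_0u\rangle=\tr B_0$ on an open subset of the sphere, and so on the whole sphere. Summing over an orthonormal basis gives $\tr B_0=0$. Therefore $B_0$ is antisymmetric, say $B_0=\wh v$.

Condition \eqref{eq:block} now says that $v$ is orthogonal to $p\times p'$ for all $p\perp g_0^{-1}n(x)$ and $p'\perp n'(y)$. For almost every $(x,y)$ these two planes are distinct, and then the cross products span $\R^3$. So $v=0$, and the claim is proved.

\smallskip
Fix $(x,y)$ as in the claim, and abbreviate $n=n(x)$, $n'=n'(y)$ and $T=n^\perp\oplus n'^\perp$. The set $\{g:gn'=\pm n\}$ consists of two circles, so it is $\mu$-null. For all other $g$, the restriction of \eqref{eq:two} to $T$ has rank $3$, and its kernel is spanned by
\[
\kappa(g)=\big(n\times gn',\,-g^{-1}(n\times gn')\big).
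\]
So it suffices to show that each proper subspace $K\subset T$ contains $\kappa(g)$ only for a null set of $g$.

Choose $(a,a')\in T\setminus\{0\}$ orthogonal to $K$. Then
\[
\langle(a,a'),\kappa(g)\rangle=\langle a\times n,gn'\rangle+\langle n,g(a'\times n')\rangle=\tr(B^{\mathsf T}g),
\]
where
\[
B=(a\times n)\,n'^{\mathsf T}+n\,(a'\times n')^{\mathsf T}.
\]
This matrix satisfies \eqref{eq:block}. It is non-zero, because $Bn'=a\times n$ and $B^{\mathsf T}n=a'\times n'$. By the claim, $B\notin\cM$. By \eqref{eq:null}, $\tr(B^{\mathsf T}g)\ne0$ for $\mu$-almost every $g$, and for these $g$ we have $\kappa(g)\notin K$.
\end{proof}

\subsection{Measures on a curve}

\begin{lemma}\label{lem:curve}
Let $A\subset G$ be non-degenerate, let $\Sigma\subset G$ be a smooth curve, and let $x_0\in\Sigma$. Then there is $g\in A$ such that $(x,y)\mapsto xgy$ is an embedding of a neighborhood of $(x_0,x_0)$ in $\Sigma\times\Sigma$.
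\end{lemma}

\begin{proof}
In the coordinates of \eqref{eq:two}, the tangent space at $(x_0,x_0)$ is $\R v\oplus\R v'$ for some unit vectors $v,v'$. The derivative is injective unless $gv'=\pm v$. The rotations with this property form a coset of the stabilizer of $\R v'$, and $A$ is not contained in that coset.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $t=\adim(A)$ and $0<s<\hdim(A)$. By Frostman's lemma, a compact subset of $A$ supports an $s$-Frostman probability measure $\mu$.

Let $e$ be the least dimension of a semialgebraic subset of $G$ with positive $\mu$-measure. Since $\mu$ has no atoms, $e\in\{1,2,3\}$. Stratify such a set and restrict $\mu$ to a compact subset of one stratum. We may then assume that $X=\supp\mu$ lies in a connected analytic semialgebraic submanifold $\Sigma$ of dimension $e$, and that $\mu$ vanishes on semialgebraic sets of smaller dimension.

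If $e=3$, apply Proposition \ref{prop:generic} with $j=2$ and $\nu=\mu$. If $e=2$, apply Proposition \ref{prop:surface}. If $e=1$, apply Lemma \ref{lem:curve} at a point $x_0\in X$. It shows that $A^3$ contains a bi-Lipschitz image of a set of positive $\mu\times\mu$-measure, so that $\hdim(A^3)\ge2s$.

In all three cases, $\mdim(A^3)\ge\min\{2,3/t\}s$. Let $s\uparrow\hdim(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $\mu$ be the normalized restriction of $\mathcal{H}^s$ to $A$. Part (a) is Proposition \ref{prop:generic} with $\nu=\mu$ and $t=s$.

For (b), by the same proposition it is enough to find a generic measure supported on $A^6$. Restrict $\mu$ to a submanifold $\Sigma$ of dimension $e$, as in the previous proof. Observe that $\Sigma'\Sigma'$ has non-empty interior for every smooth surface $\Sigma'$. Indeed, by Lemma \ref{lem:Gauss} there are $x,y\in\Sigma'$ with $n(x)\ne\pm n'(y)$, and at such a pair the map \eqref{eq:two} with $g=I$ has rank $3$.

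If $e\ge2$, let $\Psi(x_1,\dots,x_6)=x_1\cdots x_6$. If $e=1$, take $g\in A$ from Lemma \ref{lem:curve}, and let $\Psi(x_1,\dots,x_4)=x_1gx_2x_3gx_4$. In both cases, the image under $\Psi$ of the corresponding Cartesian power of $\Sigma$ has non-empty interior in $G$. So if a polynomial $f$ does not vanish identically on $G$, then $f\circ\Psi$ does not vanish identically on that power. By \eqref{eq:null}, the image under $\Psi$ of the corresponding power of $\mu$ is generic, and it is supported on $A^6$.

The last assertion follows by taking $j=\max\{2,\lceil3/s\rceil\}$, since $A^{k+1}$ contains a translate of $A^k$.
\end{proof}

\section{Sharpness, extensions and remarks}\label{sec:remarks}

\subsection{Sharpness}

As in free groups, the extremal examples come from progressions in an abelian subgroup.

\begin{prop}\label{prop:sharp}
Let $0<s\le2$, $k\ge2$ and $\e>0$. Then there is an Ahlfors $s$-regular set $A\subset\SO(3)$ such that $\mathcal{H}^s|_A$ vanishes on all proper algebraic subsets, and
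\[
\ubdim(A^k)\le\frac{k+1}{2}\,s+\e .
\]
\end{prop}

Such a set is non-degenerate. For $s\ge3/2$ the lower bounds in Theorems \ref{thm:regular} and \ref{thm:long}(a) equal $3$. Hence both are sharp for every $s$.

\begin{proof}
Write $s=2a+b$ with $b>0$ small, so that $0<a<1$. For a large integer $N$, let $\varrho=N^{-1/a}$, and let $C$ be a small dilate of
\[
\Big\{\sum_{i\ge1}d_i\varrho^i: d_i\in\{0,\dots,N-1\}\Big\}.
\]
Since $N\varrho<1$, this self-similar set is $a$-regular. The sumset $C+C$ uses fewer than $2N$ digits, so $\ubdim(C+C)\le a(1+1/\log N)$. Let $C'$ be a $b$-regular set close to $0$.

Let $R_i(\phi)$ be the rotation by $\phi$ about the $i$th coordinate axis. The Euler angle map
\[
(\phi,\chi,\psi)\mapsto R_3(\phi)R_1(\pi/2+\chi)R_3(\psi)
\]
is an analytic diffeomorphism near the origin. Let $A$ be the image of $C\times C'\times C$; it is $s$-regular. A product of three non-atomic measures vanishes on the zero set of any non-zero analytic function. Hence $\mathcal{H}^s|_A$ vanishes on proper algebraic subsets.

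In a product of $k$ elements of $A$, adjacent rotations about the third axis merge. Thus $A^k$ is a Lipschitz image of the Cartesian product of two copies of $C$, $k-1$ copies of $C+C$, and $k$ copies of $C'$. It follows that
\[
\ubdim(A^k)\le(k+1)a(1+1/\log N)+kb .
\]
Now take $b$ small and $N$ large.
\end{proof}

\subsection{Other Lie groups}\label{subsec:other}

Up to dimension $1$, no special geometry is needed.

\begin{corollary}
Let $A$ be an Ahlfors $s$-regular subset of a closed subgroup of $\mathrm{GL}_N(\R)$, with $s>0$. Suppose that
\[
\mathcal{H}^s\{g\in A:\Ad(g)v=v'\}=0
\]
for all $v\ne0$ and $v'$ in the Lie algebra. Then $\mdim(A^{2j-1})\ge\min\{js,1\}$ for all $j\ge2$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:abstract} with $r=1$, choosing the $g_i$ independently according to $\mathcal{H}^s|_A$. The derivative of $\Phi_g$ is $w\mapsto\sum_i\Ad(h_i)w_i$. We must show that its value at a fixed $w\ne0$ is almost surely non-zero.

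Let $w_l$ be the last non-zero entry of $w$. If $l=1$, the claim is clear. Otherwise, fix $g_1,\dots,g_{l-2}$. Then the vanishing of the sum prescribes the image of $\Ad(x_l)w_l$ under $\Ad(g_{l-1})$, which is an event of probability zero.
\end{proof}

\subsection{Remaining questions}

The bound $\alpha\le jt$ in Section \ref{sec:nonlinear} is the only place where Assouad dimension enters. It controls the long ranges of scales in which a general set may look three-dimensional, and in such ranges our argument gives no growth. Also, the good parameters $g$ may vary with the scale, which is why we do not reach Hausdorff dimension. We do not know whether every non-degenerate Borel set $A\subset\SO(3)$ satisfies $\hdim(A^3)\ge\min\{2\hdim(A),3\}$.

\end{document}
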